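# The Reliability Function of Oblivious Relaying at All Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In oblivious relaying, also called the information bottleneck channel, a relay observes a codeword through a discrete memoryless channel and describes it over a link of rate $B$. The codebook is random and is hidden from the relay. Wu and Joudeh gave lower and upper bounds on the reliability function of this model and left a gap between them. We show that their achievable exponent is exact for every channel, every rate and every $B$. More precisely, we determine the optimal error probability up to a factor polynomial in the blocklength, uniformly in the rates and the codeword composition, for every fixed list size. We also show that binning at the relay does not improve the exponent, and that an auxiliary alphabet with one more letter than the channel output suffices. We then prove the sphere packing bound conjectured by Wu and Joudeh. Finally, we determine the exponent of the IID ensemble, and evaluate both exponents for the binary symmetric channel with uniform input.

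## I. Introduction

A transmitter sends a codeword through a discrete memoryless channel (DMC) $W$ to a relay, which is joined to the receiver by a noiseless link of rate $B$. The relay knows the distribution from which the codebook is drawn, but not the codebook. Sanderovich *et al.* [2] introduced this model of obliviousness. For IID codebooks they showed that the capacity is the maximum of $I(X;U)$ over Markov chains $X\to Y\to U$ with $I(Y;U)\le B$, which gives the model its other name, the information bottleneck (IB) channel. Second-order achievable rates appear in [3].

### A. Channel Reliability

Wu and Joudeh [1] studied the error exponent of the IB channel under the constant composition ensemble. They obtained an achievable exponent $E_{\mathrm r}$ by combining type covering, binning and maximum mutual information decoding. They also derived a sphere packing bound. They asked whether their bounds meet on any interval below capacity, and conjectured a stronger sphere packing bound [1, Section VIII].

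When the relay can forward its whole observation, the problem reduces to the ensemble tightness of the random coding bound, which goes back to Gallager [4]. For smaller $B$, a converse has to handle every possible relay mapping, including structured ones.

### B. Connections to Source Coding Problems

The closest converse results concern IID sources. For source coding with a helper, Kang and Liu [6] strengthened the sphere packing bound of Kelly and Wagner [5]. Graczyk *et al.* [7] found the exponent of guessing moments under compressed side information. Wu and Joudeh [8] found the exact excess distortion exponent of remote source coding under logarithmic loss. We take from [7], [8] the idea of a test source with memory that is adapted to the encoder.

These results do not settle the IB channel. Its error probability involves a whole range of loss thresholds, and applying [8] to each threshold separately would allow a different relay for each. In addition, the test source must produce codewords of one exact type.

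### C. Contributions and Organization

Our main result is a converse that matches $E_{\mathrm r}$ at all rates, up to a polynomial factor in the error probability. Its main tool is Lemma 7. We couple a polynomial number of test sources, one for each choice of Lagrange multipliers on a grid. Brouwer's theorem then shows that one of them meets the threshold and composition constraints together, with polynomial probability.

Sections II and III give the model and the results. Section IV studies the exponent and proves achievability, and Section V proves the converse. Sections VI and VII treat the sphere packing bound and the IID ensemble. Technical proofs are in the appendices.

### D. Notation

Alphabets are finite and logarithms are natural. We write $\hat P_{\mathbf x}$ for the type of $\mathbf x$, $\mathcal T_n(P)$ for a type class, $d_H$ for Hamming distance, $[N]=\{1,\dots,N\}$ and $|z|^+=\max\{z,0\}$. The output distribution of a kernel $V$ with input $\pi$ is $\pi\cdot V$. Standard estimates on types [12, Chapter 2] are used freely.

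We assume that each output of $W$ is reachable from some input. Let $\mathcal S=\{(x,y):W(y|x)>0\}$, and let $w$ be the smallest positive entry of $W$. Throughout, $n\ge2$. Unless stated otherwise, $c$ is a positive constant that depends only on $W$ and the list size $\ell$, and may change from line to line.

## II. Problem Setup

The message $M$ is uniform on $[e^{nR}]$. The codebook $\mathbf C$ is independent of $M$ and consists of independent codewords with a common distribution $\Pi$. In the constant composition ensemble, $\Pi$ is uniform on $\mathcal T_n(P)$.

The codeword $\mathbf X$ of $M$ passes through $W^n$. The relay observes the output $\mathbf Y$ and sends $L=\varphi(\mathbf Y)\in[e^{nB}]$, where $\varphi$ does not depend on $\mathbf C$. The receiver produces a list $\phi(L,\mathbf C)$ of at most $\ell$ messages. Define
$$\lambda_\ell(n,R,B,P)=\min_{\varphi,\phi}\ \mathbb P\{M\notin\phi(L,\mathbf C)\}.$$
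Randomness in $\varphi$ or $\phi$ that is independent of $(M,\mathbf C,\mathbf Y)$ does not lower this value, since we may condition on it. The case $\ell=1$ is the model of [1].

We take $e^{nR}$ and $e^{nB}$ to be integers. In asymptotic statements they are rounded, which is harmless by Lemma 3 below. The reliability function $E(R,B)$ is the supremum of $\liminf_n-\frac1n\log\lambda_1(n,R,B,P_n)$ over all sequences of types $P_n$.

## III. Main Results and Discussions

### A. Reliability Function

For a distribution $Q=Q_{XYU}$, let
$$\Delta(Q)=D(Q_{Y|X}\|W|Q_X)+I_Q(X;U|Y).\tag{1}$$
With $|\mathcal U|=|\mathcal Y|+1$, define
$$G_\ell(R,P,Q_{YU})=\min_{Q_{X|YU}:\,Q_X=P}\big\{\Delta(Q)+\ell\,|I_Q(X;U)-R|^+\big\},\tag{2}$$
$$E_\ell(R,B,P)=\min_{Q_Y}\ \max_{Q_{U|Y}:\,I_Q(Y;U)\le B}G_\ell(R,P,Q_{YU}).\tag{3}$$

**Theorem 1.** *For every DMC $W$ and list size $\ell$, there is a constant $c$ such that*
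$$n^{-c}e^{-nE_\ell(R,B,P)}\le\lambda_\ell(n,R,B,P)\le n^{c}e^{-nE_\ell(R,B,P)}\tag{4}$$
*for all $n\ge2$, all types $P$, all $B\ge0$ and all $R$ with $e^{nR}>\ell$.*

*Proof.* See Sections IV-B and V. ∎

A polynomial factor cannot be avoided in (4). For a noiseless binary channel with uniform $P$, $B=\log2$ and two messages, $\lambda_1=1/(2|\mathcal T_n(P)|)$. This exceeds $e^{-nE_1}=2^{1-n}$ by a factor of order $\sqrt n$.

In our notation, the achievable exponent of [1, Theorem 1] is
$$E_{\mathrm r}(R,B,P)=\min_{Q_Y}\max_{Q_{U|Y}}G_1\big(R+|I_Q(Y;U)-B|^+,P,Q_{YU}\big).\tag{5}$$
Here test channels with $I_Q(Y;U)>B$ are allowed, at the price of binning.

**Theorem 2.** *For every finite $\mathcal U$ with $|\mathcal U|\ge|\mathcal Y|+1$, we have $E_{\mathrm r}=E_1$. Moreover, $E_\ell$ is unchanged if $\mathcal U$ is enlarged.*

*Proof.* See Section IV-A. ∎

Binning is used in [1] with the aim of improving the exponent. Theorem 2 shows that under maximum mutual information decoding it gains nothing.

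**Corollary 1.** *For every DMC, every $R>0$ and every $B\ge0$,*
$$E(R,B)=\max_PE_{\mathrm r}(R,B,P)=\max_PE_1(R,B,P).$$

*Proof.* Combine Theorems 1 and 2 with the continuity of $E_1$ (Lemma 3) and the density of types. ∎

### B. Sphere Packing Bound

The bound conjectured in [1, Section VIII] is
$$E_\infty(R,B,P)=\min_{Q_Y}\ \sup_{Q_{U|Y}:\,I_Q(Y;U)\le B}\ \min_{\substack{Q_{X|YU}:\ Q_X=P,\\ I_Q(X;U)\le R}}\Delta(Q).\tag{6}$$

**Theorem 3.**

*(a) $E_\ell$ increases to $E_\infty$ as $\ell\to\infty$. In particular $E_1\le E_\infty$, so the conjectured bound holds.*

*(b) Let $P_n\to P$. Let the codebook have any distribution, independent of $M$, under which the transmitted codeword is uniform on $\mathcal T_n(P_n)$. For any oblivious relays and any decoders with list size $\ell_n=e^{o(n)}$, the error probability $\lambda$ satisfies*
$$\limsup_{n\to\infty}-\tfrac1n\log\lambda\le E_\infty(R',B,P)\qquad\text{for all }0<R'<R.$$

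*Proof.* See Section VI. ∎

Part (b) allows dependent codewords. It covers, for example, any fixed constant composition code followed by a uniformly random interleaver that is hidden from the relay.

### C. The IID Ensemble

Let $\lambda_\ell^{\mathrm{iid}}$ be the optimal error probability when $\Pi=P^n$. Define $E^{\mathrm{iid}}_\ell$ by (3), with $G_\ell$ replaced by
$$\min_{Q_{X|YU}}\big\{\Delta(Q)+D(Q_X\|P)+\ell\,|I_Q(X;U)+D(Q_X\|P)-R|^+\big\}.\tag{7}$$

**Theorem 4.** *For every distribution $P$, (4) holds with $\lambda_\ell^{\mathrm{iid}}$ and $E_\ell^{\mathrm{iid}}$, where $c$ may also depend on $P$.*

*Proof.* See Section VII. ∎

Restricting (7) to $Q_X=P$ shows that $E_\ell^{\mathrm{iid}}\le E_\ell$.

### D. The Binary Symmetric Channel

Let $\mathcal X=\mathcal Y=\{\pm1\}$ and $W(y|x)=(1+\gamma xy)/2$, with $0<\gamma<1$. Let $\iota(m)$ be $\log2$ minus the entropy of a $\pm1$ variable with mean $m$. Define $m_B\in[0,1]$ by $\iota(m_B)=\min\{B,\log2\}$, and let
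$$\delta(m,\mu)=\sup_{\eta\in\mathbb R}\Big\{-\eta\mu-\tfrac{1+m}2\log(\cosh\eta-\gamma\sinh\eta)-\tfrac{1-m}2\log(\cosh\eta+\gamma\sinh\eta)\Big\}.$$

**Theorem 5.** *For this channel and uniform $P$,*
$$E_\ell=E_\ell^{\mathrm{iid}}=\min_{0\le s\le\gamma}\big\{\delta(m_B,sm_B)+\ell\,|\iota(sm_B)-R|^+\big\}.\tag{8}$$

*Proof.* See Appendix C. ∎

The proof rests on a concavity property of $\delta$. Yu [11] proved closely related concavity results for the doubly symmetric binary source.

## IV. Dual Form and Achievability

### A. Dual Form

Call $(P,Q_Y)$ *compatible* if the two distributions have a coupling supported on $\mathcal S$. This is exactly when (2) is finite. Write $E_\ell(R,B,P|Q_Y)$ for the inner maximum in (3).

Let $\theta=(\rho,a)$, with $\rho\ge0$ and $a:\mathcal X\to\mathbb R$. A kernel $V(x|y)$ is *admissible* if it vanishes outside $\mathcal S$. For $(Y,X)\sim\pi\times V$, put
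$$\mathcal L_\theta(\pi,V)=\mathbb E[a(X)-\log W(Y|X)]-H(X|Y)-\rho H(X).$$
Define
$$f_\theta(\pi)=\min_{V\text{ admissible}}\mathcal L_\theta(\pi,V),\qquad F_\theta(Q_Y,B)=\max_{Q_{U|Y}:\,I_Q(Y;U)\le B}\mathbb Ef_\theta(Q_{Y|U}),$$
where the last expectation is over $U$.

The function $f_\theta$ is continuous. By the support lemma [13, Appendix C], any $U$ can be replaced by one with $|\mathcal Y|+1$ letters while preserving $Q_Y$, $H(Y|U)$ and $\mathbb Ef_\theta(Q_{Y|U})$. Hence $F_\theta$ is the same for all alphabets of at least this size.

**Lemma 1.** *For every $Q_{YU}$ with finite $\mathcal U$,*
$$\mathbb Ef_\theta(Q_{Y|U})\le F_\theta(Q_Y,B)+\rho\,|I(Y;U)-B|^+.$$

*Proof.* Write $I=I(Y;U)$. The claim is immediate if $I\le B$, so let $I>B$. Use a kernel attaining $f_\theta(Q_Y)$ for every value of $U$. Then $X\to Y\to U$, and
$$\mathbb Ef_\theta(Q_{Y|U})\le f_\theta(Q_Y)+\rho I(X;U)\le f_\theta(Q_Y)+\rho I.$$
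Now let $U'$ equal $U$ with probability $t=B/I$ and be an erasure otherwise, independently of $(Y,U)$. Since $I(Y;U')=B$,
$$F_\theta(Q_Y,B)\ge t\,\mathbb Ef_\theta(Q_{Y|U})+(1-t)f_\theta(Q_Y)\ge\mathbb Ef_\theta(Q_{Y|U})-\rho(I-B).\qquad∎$$

**Lemma 2.** *Let $(P,Q_Y)$ be compatible, and put $b(\theta)=\rho(H(P)-R)-\sum_xP(x)a(x)$. For every $\mathcal U$ with at least $|\mathcal Y|+1$ letters,*
$$E_\ell(R,B,P|Q_Y)=H(P)-H(Q_Y)+\sup_{0\le\rho\le\ell,\ a}\{b(\theta)+F_\theta(Q_Y,B)\}.\tag{9}$$
*Moreover, for every test channel $Q_{U|Y}$,*
$$G_\ell\big(R+|I_Q(Y;U)-B|^+,P,Q_{YU}\big)\le E_\ell(R,B,P|Q_Y).\tag{10}$$

*Proof.* Expanding (1) gives
$$\Delta(Q)=H(Q_X)-H(Q_Y)+\mathbb E_Q[-\log W(Y|X)]-H_Q(X|YU).\tag{11}$$
Therefore $G_\ell$ is the minimum over admissible $Q_{X|YU}$ of the supremum over $\theta\in[0,\ell]\times\mathbb R^{\mathcal X}$ of
$$H(P)-H(Q_Y)+b(\theta)+\mathbb E_Q[a(X)-\log W(Y|X)]-H_Q(X|YU)-\rho H_Q(X|U).$$
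Indeed, the supremum over $a$ enforces $Q_X=P$, and the supremum over $\rho$ produces the positive part.

This expression is affine in $\theta$. It is convex and continuous in $Q_{X|YU}$, which ranges over a compact convex set. By the minimax theorem we may exchange the two operations, after which the minimum separates over $u$:
$$G_\ell(R,P,Q_{YU})=H(P)-H(Q_Y)+\sup_\theta\{b(\theta)+\mathbb Ef_\theta(Q_{Y|U})\}.$$
Maximizing over $Q_{U|Y}$ gives (9). Raising $R$ by $|I_Q(Y;U)-B|^+$ lowers $b(\theta)$ by $\rho|I_Q(Y;U)-B|^+$, so Lemma 1 gives (10). ∎

*Proof of Theorem 2.* The right side of (9) does not depend on $\mathcal U$. Inequality (10) gives $E_{\mathrm r}\le E_1$. Restricting (5) to $I_Q(Y;U)\le B$ gives the reverse inequality. ∎

Since $G_\ell$ is $\ell$-Lipschitz in $R$, (10) also shows that
$$0\le E_\ell(R,B',P|Q_Y)-E_\ell(R,B,P|Q_Y)\le\ell(B'-B)\qquad\text{for }B'\ge B.\tag{12}$$
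Choosing $Q_{XY}=P\times W$ shows that $E_\ell(R,0,P)=0$. Hence $E_\ell(R,B,P)\le\ell B$.

**Lemma 3.** *Let $\omega(\epsilon)=\epsilon\log(e+1/\epsilon)$, and let $(P,Q_Y)$ and $(P',Q'_Y)$ be compatible.*

*(a) If $\|P-P'\|_1+\|Q_{YU}-Q'_{YU}\|_1\le\epsilon$, then $|G_\ell(R,P,Q_{YU})-G_\ell(R,P',Q'_{YU})|\le c\,\omega(\epsilon)$.*

*(b) If $\|P-P'\|_1+\|Q_Y-Q'_Y\|_1\le\epsilon$, then $|E_\ell(R,B,P|Q_Y)-E_\ell(R,B,P'|Q'_Y)|\le c\,\omega(\epsilon)$.*

*(c) The extrema in (3) are attained, and $E_\ell$ is continuous in $(R,B,P)$.*

*Proof.* See Appendix A. ∎

### B. Achievability

We use the scheme of [1] without binning, and keep track of polynomial factors. Put $B'=B-c_0(\log n)/n$, with $c_0$ chosen below. If $B'<0$, then $nE_\ell\le\ell c_0\log n$ and the upper bound in (4) is trivial. So assume $B'\ge0$.

Only output types $Q_Y$ compatible with $P$ can occur. For each of them, take a test channel attaining $E_\ell(R,B',P|Q_Y)$. Round it to a joint type $Q_{YU}$ with the same marginal $Q_Y$, which moves it by at most $|\mathcal Y||\mathcal U|/n$ in $\ell_1$ norm. By Lemma 3 and (12),
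$$nI_Q(Y;U)\le nB'+c\log n,\qquad nG_\ell(R,P,Q_{YU})\ge nE_\ell(R,B,P)-(c+\ell c_0)\log n,$$
where $c$ does not depend on $c_0$.

A uniformly drawn $\mathbf u\in\mathcal T_n(Q_U)$ has joint type $Q_{YU}$ with a given $\mathbf y\in\mathcal T_n(Q_Y)$ with probability at least $n^{-c}e^{-nI_Q(Y;U)}$. So some set of at most $n^ce^{nI_Q(Y;U)}$ sequences contains such a partner $\mathbf u(\mathbf y)$ for every $\mathbf y\in\mathcal T_n(Q_Y)$. The union of these sets over $Q_Y$ has at most $n^ce^{nB'}$ elements. We choose $c_0$ so that this is at most $e^{nB}$.

The relay sends $\mathbf u(\mathbf Y)$. The receiver lists the $\ell$ codewords with the largest empirical mutual information with it.

Fix a joint type $Q$ for $(\mathbf X,\mathbf Y,\mathbf u(\mathbf Y))$. At most $e^{nH(Q_Y)+nH_Q(X|YU)}$ pairs $(\mathbf x,\mathbf y)$ produce it. Each pair has probability at most $n^ce^{-nH(P)-n\mathbb E_Q[-\log W]}$. By (11), the type $Q$ occurs with probability at most $n^ce^{-n\Delta(Q)}$.

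An independent codeword reaches the score $I_Q(X;U)$ with probability at most $n^ce^{-nI_Q(X;U)}$, and an error requires $\ell$ such codewords. The conditional error probability is thus at most $n^ce^{-n\ell|I_Q(X;U)-R|^+}$. Summing over $Q$ proves the upper bound in (4).

## V. Converse

### A. Preliminaries

Call a positive distribution $q$ on $\mathcal X^n$ *smooth* if
$$|\log q(\mathbf x)-\log q(\mathbf x')|\le d_H(\mathbf x,\mathbf x')\log n\qquad\text{for all }\mathbf x,\mathbf x'.$$
The first lemma replaces the optimal decoder by a smooth soft estimate. Its harmonic sum estimate is familiar from guessing [9].

**Lemma 4.** *Suppose that the positive masses of $\Pi$ are at least $e^{-cn}$, and that $e^{nR}>\ell$. For every relay $\varphi$ there are smooth distributions $q(\cdot|l)$ such that every decoder has error probability at least*
$$n^{-c}\,\mathbb E\exp\Big\{-\ell\,\Big|\log\frac{q(\mathbf X|L)}{\Pi(\mathbf X)}-nR\Big|^+\Big\}.$$

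*Proof.* For each $l$, order the support of $\Pi$ by nonincreasing likelihood $\mathbb P\{L=l\mid\mathbf X=\mathbf x\}$. Let $p(\mathbf x,l)$ be the $\Pi$-mass of $\mathbf x$ and its predecessors. An optimal decoder lists the $\ell$ messages whose codewords come first, and resolves identical codewords by a uniformly random priority among messages.

Condition on $M$, $\mathbf X$ and $L$, and write $p=p(\mathbf X,L)$. From the other messages form $\ell$ disjoint groups of size $j=\lfloor(e^{nR}-1)/\ell\rfloor\ge e^{nR}/(2\ell)$. Independently, each group contains a codeword no later than $\mathbf X$ with probability
$$1-(1-p)^j\ge\tfrac1{4\ell}\min\{1,e^{nR}p\}.$$
If every group does, pick one such message from each. With probability $1/(\ell+1)$, $M$ has lower priority than all of them and is not listed. The error probability is therefore at least
$$\frac{(4\ell)^{-\ell}}{\ell+1}\,\mathbb E\big[\min\{1,e^{nR}p(\mathbf X,L)\}^\ell\big].\tag{13}$$

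If $p_1<p_2<\dots$ are the successive values of $p(\cdot,l)$, then $(p_i-p_{i-1})/p_i\le\log(p_i/p_{i-1})$. Hence $\sum_{\mathbf x}\Pi(\mathbf x)/p(\mathbf x,l)\le1+cn$. Let $q(\cdot|l)$ be proportional to
$$\mathbf x\mapsto\sum_{\mathbf x'\in\operatorname{supp}\Pi}\frac{\Pi(\mathbf x')}{p(\mathbf x',l)}\,n^{-d_H(\mathbf x,\mathbf x')}.$$
It is smooth by the triangle inequality. Since
$$\sum_{\mathbf x}n^{-d_H(\mathbf x,\mathbf x')}=\Big(1+\frac{|\mathcal X|-1}n\Big)^n\le e^{|\mathcal X|},\tag{14}$$
the normalizing constant is at most $n^c$. Thus $p(\mathbf x,l)\ge n^{-c}\Pi(\mathbf x)/q(\mathbf x|l)$, which we substitute into (13). ∎

The next lemma replaces the composition constraint by a penalty. It permits zeros in $W$.

**Lemma 5.** *Suppose $W^n(\mathbf y|\mathbf x^0)>0$ for some $\mathbf x^0\in\mathcal T_n(P)$. Let $g>0$ satisfy $g(\mathbf x)\le n^{\ell d_H(\mathbf x,\mathbf x')}g(\mathbf x')$ for all $\mathbf x,\mathbf x'$. With $\Lambda=|\mathcal X|\log(n^{\ell+1}/w)$,*
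$$\sum_{\mathbf x\in\mathcal X^n}W^n(\mathbf y|\mathbf x)\,g(\mathbf x)\,e^{-\Lambda n\|\hat P_{\mathbf x}-P\|_1}\le e^{|\mathcal X|}\sum_{\mathbf x\in\mathcal T_n(P)}W^n(\mathbf y|\mathbf x)\,g(\mathbf x).$$

*Proof.* See Appendix B. ∎

We also need three properties of the kernel attaining $f_\theta$.

**Lemma 6.** *Let $V$ attain $f_\theta(\pi)$, and let $r=\pi\cdot V$. There are numbers $Z(y)>0$ such that*
$$W(y|x)e^{-a(x)}=Z(y)V(x|y)\,r(x)^\rho\qquad\text{whenever }\pi(y)W(y|x)>0.\tag{15}$$
*For every $\pi'\ll\pi$,*
$$-\sum_y\pi'(y)\log Z(y)\le f_\theta(\pi').\tag{16}$$
*If $V'$ attains $f_{\theta'}(\pi)$, then*
$$\sum_y\pi(y)\|V(\cdot|y)-V'(\cdot|y)\|_1\le2\sqrt{\|a-a'\|_\infty+|\rho-\rho'|\log|\mathcal X|}.\tag{17}$$

*Proof.* Suppose $V(x|y)=0$ at a pair with $\pi(y)W(y|x)>0$. Mix $V$ with an admissible kernel that is positive on $\mathcal S$, giving the latter weight $\epsilon$. This raises $H(X|Y)$ by an amount of order $\epsilon\log(1/\epsilon)$. The other terms of $\mathcal L_\theta$ are convex in $V$, so they rise by at most $O(\epsilon)$. This contradicts optimality. Hence $V$ is positive at all such pairs, and (15) is the stationarity condition.

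By (15), for every $\pi'\ll\pi$ and every admissible $V'$,
$$\mathcal L_\theta(\pi',V')=D(V'\|V|\pi')+\rho D(\pi'\cdot V'\|r)-\sum_y\pi'(y)\log Z(y).$$
This proves (16). Now take $\pi'=\pi$, and let $V'$ be optimal for $\theta'$. The identity gives
$$D(V'\|V|\pi)\le\mathcal L_\theta(\pi,V')-\mathcal L_\theta(\pi,V)\le2\sup_{V''}|\mathcal L_\theta(\pi,V'')-\mathcal L_{\theta'}(\pi,V'')|.$$
The supremum is at most $\|a-a'\|_\infty+|\rho-\rho'|\log|\mathcal X|$, so Pinsker's inequality yields (17). ∎

### B. The Main Lemma

In the following lemma, the multipliers are optimized separately for each pair $(\mathbf x,\mathbf y)$ on the left, but only once on the right.

**Lemma 7.** *Let $t\mapsto(\rho_t,a_t,b_t)$ be affine on $[0,1]^k$, with $0\le\rho_t\le\ell$ and $\|a_t\|_\infty\le A\log n$. Put $\theta_t=(\rho_t,a_t)$. Let $\varphi:\mathcal Y^n\to[e^{nB}]$, let each $q(\cdot|l)$ be smooth, and define*
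$$\psi_t(\mathbf x,\mathbf y)=\rho_t\log q(\mathbf x|\varphi(\mathbf y))+\sum_{i=1}^na_t(x_i)+nb_t.$$
*Then, for every type $Q_Y$,*
$$\sum_{\mathbf y\in\mathcal T_n(Q_Y)}\sum_{\mathbf x\in\mathcal X^n}W^n(\mathbf y|\mathbf x)e^{-\max_t\psi_t(\mathbf x,\mathbf y)}\ge n^{-c}\exp\Big\{nH(Q_Y)-n\sup_t\big[b_t+F_{\theta_t}(Q_Y,B)\big]\Big\},\tag{18}$$
*where $c$ depends only on $k$, $\ell$, $A$ and the alphabet sizes.*

*Proof.*

*1) Test sources.* Let $\mathbf Y$ be uniform on $\mathcal T=\mathcal T_n(Q_Y)$, and let $L=\varphi(\mathbf Y)$. Let $\pi_i$ be the conditional distribution of $Y_i$ given $(L,Y^{i-1})$. Apply Lemma 6 to $(\theta_t,\pi_i)$ to obtain $V_i^t$, $r_i^t$ and $Z_i^t$. All of these are functions of $(L,Y^{i-1})$. Define
$$\mathbb Q_t(\mathbf x,\mathbf y)=\frac1{|\mathcal T|}\prod_{i=1}^nV_i^t(x_i|y_i),\qquad\mathbf y\in\mathcal T.$$

*2) Coupling.* Consider the grid $\{0,\frac1N,\dots,1\}^k$, and call grid points $s,t$ neighbors if $\|s-t\|_\infty\le1/N$. Fix an order on $\mathcal X$. Let $\xi_1,\dots,\xi_n$ be independent, uniform on $[0,1]$, and independent of $\mathbf Y$. Let $X_i^t$ be the $\xi_i$-quantile of $V_i^t(\cdot|Y_i)$. Then $(\mathbf X^t,\mathbf Y)\sim\mathbb Q_t$ for every $t$.

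The $\xi_i$-quantiles of two distributions on $\mathcal X$ differ with probability at most $|\mathcal X|$ times their $\ell_1$ distance. For neighbors, affinity gives $\|a_s-a_t\|_\infty\le2A(\log n)/N$ and $|\rho_s-\rho_t|\le\ell/N$. Given $(L,Y^{i-1},\xi^{i-1})$, the letter $Y_i$ has distribution $\pi_i$. So (17) gives
$$\mathbb P\{X_i^s\ne X_i^t\mid L,Y^{i-1},\xi^{i-1}\}\le c_1\sqrt{n/N},$$
where $c_1$ depends only on $A$, $\ell$ and $|\mathcal X|$.

There are at most $(6N)^k$ pairs of neighbors, and at most $n^{4k}$ sets of $4k$ coordinates. The probability that $d_H(\mathbf X^s,\mathbf X^t)\ge4k$ for some pair of neighbors is thus at most
$$(6N)^k\big(c_1n\sqrt{n/N}\big)^{4k}=(6c_1^4n^6/N)^k.$$
Take $N=\lceil12c_1^4n^6\rceil$. Then, with probability at least $1/2$, all neighbors satisfy $d_H(\mathbf X^s,\mathbf X^t)<4k$.

*3) Choice of multipliers.* Fix an outcome in this event. For each grid point $t$, define the affine function $h_t(z)=\psi_z(\mathbf X^t,\mathbf Y)$ on $[0,1]^k$. By smoothness of $q$, neighbors satisfy
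$$\|h_s-h_t\|_\infty\le\kappa,\qquad\text{where }\kappa=4k(\ell+2A)\log n.$$

Extend $t\mapsto h_t$ to the whole cube by multilinear interpolation on each grid cell. Each $h_t$ is still affine in $z$, and its gradient $v(t)$ is continuous in $t$. By Brouwer's theorem, the map sending $t$ to the projection of $t+v(t)$ onto the cube has a fixed point $t^*$. At this point, $v_j(t^*)>0$ forces $t^*_j=1$, and $v_j(t^*)<0$ forces $t_j^*=0$.

Round each coordinate of $t^*$ down to obtain a grid point $t$. Coordinates equal to $0$ or $1$ do not move, so $z=t$ maximizes $h_{t^*}(z)$. Also, $h_{t^*}$ is a convex combination of functions $h_s$ with $s$ a neighbor of $t$. Therefore
$$\max_zh_t(z)\le h_{t^*}(t)+\kappa\le h_t(t)+2\kappa.$$
In other words, $(\mathbf X^t,\mathbf Y)$ belongs to the deterministic set
$$\mathcal E_t=\big\{(\mathbf x,\mathbf y):\max_z\psi_z(\mathbf x,\mathbf y)\le\psi_t(\mathbf x,\mathbf y)+2\kappa\big\}.$$

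Such a grid point exists for every outcome in the event of Step 2. Hence $\sum_t\mathbb Q_t[\mathcal E_t]\ge1/2$, and some fixed grid point $t$ satisfies
$$\beta:=\mathbb Q_t[\mathcal E_t]\ge\tfrac12(N+1)^{-k}\ge n^{-c}.$$
We keep this $t$ and drop it from the notation.

*4) Change of measure.* Let $\tilde{\mathbb Q}=\mathbb Q[\,\cdot\,|\mathcal E]$, with expectation $\tilde{\mathbb E}$. Conditioning in this way is the device used for strong converses in [10]. Put
$$\Gamma=\frac{q(\mathbf X|L)}{\prod_ir_i(X_i)}.$$
On the support of $\mathbb Q$, (15) gives
$$W^n(\mathbf y|\mathbf x)e^{-\psi(\mathbf x,\mathbf y)}=e^{-nb}\,|\mathcal T|\,\mathbb Q(\mathbf x,\mathbf y)\,\Gamma^{-\rho}\prod_iZ_i(y_i).$$
Restrict the sum in (18) to the part of $\mathcal E$ in this support, and apply Jensen's inequality. The sum is at least
$$\beta|\mathcal T|\exp\Big\{-2\kappa-nb-\rho\,\tilde{\mathbb E}\log\Gamma+\sum_i\tilde{\mathbb E}\log Z_i(Y_i)\Big\}.\tag{19}$$

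Given $L=l$, the probability of $\mathbf y$ under $\mathbb Q$ is $\prod_i\pi_i(y_i)$. Omitting terms of probability zero, we have
$$\mathbb E_{\mathbb Q}\Gamma=\sum_l\mathbb Q[L=l]\sum_{\mathbf x}q(\mathbf x|l)\sum_{\mathbf y}\prod_i\frac{\pi_i(y_i)V_i(x_i|y_i)}{r_i(x_i)}\le1.$$
To see the inequality, fix $l$ and $\mathbf x$, and sum over $y_n,y_{n-1},\dots,y_1$ in turn. Each sum is at most $1$ because $r_i=\pi_i\cdot V_i$. It follows that $\tilde{\mathbb E}\Gamma\le1/\beta$, and hence
$$\tilde{\mathbb E}\log\Gamma\le c\log n.\tag{20}$$

*5) Single-letterization.* Work under $\tilde{\mathbb Q}$. Let $\tilde\pi_i$ be the conditional distribution of $Y_i$ given $(L,Y^{i-1})$, so that $\tilde\pi_i\ll\pi_i$. By (16),
$$-\tilde{\mathbb E}\log Z_i(Y_i)\le\tilde{\mathbb E}f_\theta(\tilde\pi_i).$$

Let $J$ be independent and uniform on $[n]$, and set $U=(J,L,Y^{J-1})$. Since $\mathbf Y\in\mathcal T$, the letter $Y_J$ has distribution exactly $Q_Y$. Its conditional distribution given $U$ is $\tilde\pi_J$. Every $\mathbf y$ has probability at most $1/(\beta|\mathcal T|)$, so
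$$nH(Y_J|U)=H(\mathbf Y|L)\ge\log(\beta|\mathcal T|)-nB\ge nH(Q_Y)-nB-c\log n.$$
Thus $I(Y_J;U)\le B+c(\log n)/n$, and Lemma 1 gives
$$-\sum_i\tilde{\mathbb E}\log Z_i(Y_i)\le n\,\tilde{\mathbb E}f_\theta(\tilde\pi_J)\le nF_\theta(Q_Y,B)+c\log n.\tag{21}$$
Substituting (20), (21) and $\beta|\mathcal T|\ge n^{-c}e^{nH(Q_Y)}$ into (19) proves (18). ∎

### C. Main Proof

We now prove the lower bound in (4). Take a minimizing output distribution in (3), together with a coupling with $P$ supported on $\mathcal S$. Round each row of the coupling to multiples of $1/n$, keeping its sum and its zero entries. We obtain a joint type supported on $\mathcal S$, with input marginal $P$. By Lemma 3(b), its output marginal $Q_Y$ satisfies
$$nE_\ell(R,B,P|Q_Y)\le nE_\ell(R,B,P)+c\log n.\tag{22}$$

Fix any relay $\varphi$ and any decoder, and let $\lambda$ be the error probability. Take $q$ from Lemma 4, and put
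$$S(\mathbf x,\mathbf y)=\log q(\mathbf x|\varphi(\mathbf y))+n(H(P)-R).$$
Since $\Pi(\mathbf x)\ge e^{-nH(P)}$ on $\mathcal T_n(P)$, Lemma 4 gives
$$\lambda\ge n^{-c}e^{-nH(P)}\sum_{\mathbf y\in\mathcal T_n(Q_Y)}\sum_{\mathbf x\in\mathcal T_n(P)}W^n(\mathbf y|\mathbf x)e^{-\ell|S(\mathbf x,\mathbf y)|^+}.$$
By the choice of $Q_Y$, Lemma 5 applies to every $\mathbf y\in\mathcal T_n(Q_Y)$, with $g=e^{-\ell|S|^+}$. Hence
$$\lambda\ge n^{-c}e^{-nH(P)}\sum_{\mathbf y\in\mathcal T_n(Q_Y)}\sum_{\mathbf x\in\mathcal X^n}W^n(\mathbf y|\mathbf x)\,e^{-\ell|S(\mathbf x,\mathbf y)|^+-\Lambda n\|\hat P_{\mathbf x}-P\|_1}.$$

The penalty in the last exponent can be written as
$$\ell|S|^++\Lambda n\|\hat P_{\mathbf x}-P\|_1=\max_{\theta\in[0,\ell]\times[-\Lambda,\Lambda]^{\mathcal X}}\Big\{\rho\log q(\mathbf x|\varphi(\mathbf y))+\sum_ia(x_i)+nb(\theta)\Big\}.$$
Since $\Lambda\le c\log n$, Lemma 7 applies with $k=|\mathcal X|+1$. Together with (9), it yields
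$$\lambda\ge n^{-c}\exp\Big\{-n\Big[H(P)-H(Q_Y)+\sup_\theta\{b(\theta)+F_\theta(Q_Y,B)\}\Big]\Big\}=n^{-c}e^{-nE_\ell(R,B,P|Q_Y)}.$$
By (22), this completes the proof of Theorem 1. ∎

## VI. Sphere Packing Bound

We prove Theorem 3.

*Part (a).* For an increasing sequence of continuous functions on a compact set, the minima converge to the minimum of the pointwise limit. Applied to (2), this shows that $G_\ell$ increases to the inner minimum in (6). Suprema over $\ell$ and $Q_{U|Y}$ commute. We then apply the same fact on the compact set of compatible $Q_Y$, where $E_\ell(R,B,P|Q_Y)$ is continuous by Lemma 3(b).

*Part (b).* Assume $E_\infty(R',B,P)<\infty$, and let $\Pi$ be uniform on $\mathcal T_n(P_n)$. Define
$$\tau(\mathbf x,l)=\mathbb P\{M\in\phi(l,\mathbf C)\mid\mathbf X=\mathbf x\},\qquad\mathcal D_l=\{\mathbf x:\tau(\mathbf x,l)\ge1/2\}.$$
Since $M$ and $\mathbf C$ are independent, $\sum_{\mathbf x}\Pi(\mathbf x)\tau(\mathbf x,l)\le\ell_ne^{-nR}$. Hence $\Pi[\mathcal D_l]\le2\ell_ne^{-nR}$. Given $\mathbf X$, the index $L$ is independent of $(M,\mathbf C)$. Hence $\lambda=\mathbb E[1-\tau(\mathbf X,L)]$, and $\mathbb P\{\mathbf X\notin\mathcal D_L\}\le2\lambda$.

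Use the same relay with an independent constant composition codebook of rate $R'$. List the messages whose codewords lie in $\mathcal D_L$, and declare an error if there are more than $\ell$. The pair $(\mathbf X,L)$ has the same distribution as before, so
$$\lambda_\ell(n,R',B,P_n)\le2\lambda+\big(2\ell_ne^{-n(R-R')}\big)^\ell.$$
By Theorem 1, Lemma 3(c) and part (a), the left side is at least $e^{-nE_\infty(R',B,P)-o(n)}$. Choose a fixed $\ell$ with $\ell(R-R')>E_\infty(R',B,P)$. The last term is then negligible, and the claim follows. ∎

## VII. The IID Ensemble

We prove Theorem 4. Delete the inputs outside the support of $P$, and the outputs that only they can reach. Constants may now depend on $P$. By (11),
$$\Delta(Q)+D(Q_X\|P)=-H(Q_Y)+\mathbb E_Q[-\log P(X)-\log W(Y|X)]-H_Q(X|YU).$$
Also,
$$I_Q(X;U)+D(Q_X\|P)=\mathbb E_Q[-\log P(X)]-H_Q(X|U).$$
The minimax argument of Lemma 2 therefore gives
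$$E_\ell^{\mathrm{iid}}(R,B,P|Q_Y)=-H(Q_Y)+\max_{0\le\rho\le\ell}\{F_{\theta(\rho)}(Q_Y,B)-\rho R\},\tag{23}$$
where $\theta(\rho)=(\rho,-(1+\rho)\log P)$.

Lemma 1 again implies (12), and again $E_\ell^{\mathrm{iid}}\le\ell B$. Parts (a) and (b) of Lemma 3 hold for fixed $P$ and all $Q_Y$. For (a), it is now enough to keep the same admissible $Q_{X|YU}$ and use the continuity of entropy. The proof of (b) is unchanged.

*Achievability.* Build the relay as in Section IV-B, using test channels that are optimal for (7). Rank codewords by the value of $I_Q(X;U)+D(Q_X\|P)$ at their joint type with $\mathbf u(\mathbf Y)$. A joint type $Q$ now occurs with probability at most $e^{-n(\Delta(Q)+D(Q_X\|P))}$. An independent codeword reaches a score $z$ with probability at most $n^ce^{-nz}$. The rest of the argument is the same.

*Converse.* For $\Pi=P^n$,
$$\Pi(\mathbf x)\,e^{-\ell|\log(q(\mathbf x|l)/\Pi(\mathbf x))-nR|^+}=\exp\Big\{-\max_{0\le\rho\le\ell}\Big[\rho\log q(\mathbf x|l)-(1+\rho)\sum_i\log P(x_i)-n\rho R\Big]\Big\}.$$
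Apply Lemma 4, then Lemma 7 with $k=1$, and then (23). For every type $Q_Y$ we obtain
$$\lambda_\ell^{\mathrm{iid}}\ge n^{-c}e^{-nE_\ell^{\mathrm{iid}}(R,B,P|Q_Y)}.$$
Choosing a type within $|\mathcal Y|/n$ of a minimizer completes the proof. ∎

## VIII. Concluding Remarks

We determined the reliability function of the IB channel at all rates, under both the constant composition and the IID ensembles. Type covering without binning is optimal up to a polynomial factor. Two questions remain open.

*1)* Theorem 1 does not identify the power of $n$ in the error probability.

*2)* Our results concern the ensemble-average error probability. The exponent of a typical codebook, proposed for study in [1], may be larger at low rates. The same is true for ensembles with dependent codewords, for which Theorem 3(b) gives only an upper bound.

## Appendix A: Proof of Lemma 3

We use two facts.

- On a fixed alphabet, distributions at $\ell_1$ distance at most $\epsilon$ have entropies within $c\,\omega(\epsilon)$ of each other [12, Lemma 2.7]. Note also that $\omega$ is increasing and $\omega(c\epsilon)\le c\,\omega(\epsilon)$ for $c\ge1$.
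- Hoffman's bound [14]: for each matrix $\mathsf A$ there is a constant $h$ such that, whenever $\{z'\ge0:\mathsf Az'=v\}$ is nonempty, every $z\ge0$ lies within $\ell_1$ distance $h\|\mathsf Az-v\|_1$ of that set.

*(a)* Let $\mathsf A$ send a vector on $\mathcal S\times\mathcal U$ to its $X$ and $YU$ marginals. Take a minimizer $Q$ in (2). By compatibility and Hoffman's bound, some $Q'$ supported on $\mathcal S\times\mathcal U$ has marginals $(P',Q'_{YU})$ and satisfies $\|Q-Q'\|_1\le c\epsilon$. By (11), the objective in (2) is built from entropies, a linear function with bounded coefficients, and the 1-Lipschitz map $|\cdot|^+$. So it changes by at most $c\,\omega(\epsilon)$. Exchanging the roles of the two pairs gives the claim.

*(b)* Apply an optimal test channel for $(P,Q_Y)$ to $Q'_Y$. The resulting mutual information is at most $B+c\,\omega(\epsilon)$. Part (a) and (12) give one inequality, and the other follows by symmetry.

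*(c)* The extrema are attained by (a), (b) and compactness. Continuity in $R$ is clear from (2), and continuity in $B$ follows from (12). For continuity in $P$, write an optimal $Q_Y$ as $P\cdot Q_{Y|X}$, with $Q_{Y|X}$ supported on $\mathcal S$. Then apply (b) with $Q'_Y=P'\cdot Q_{Y|X}$, and exchange the roles of $P$ and $P'$. ∎

## Appendix B: Proof of Lemma 5

Fix $\mathbf x$ with $W^n(\mathbf y|\mathbf x)>0$. Form a directed multigraph on $\mathcal X$ with an arc $x_i\to x_i^0$ for each $i$. At each letter, the out-degree minus the in-degree is the corresponding entry of $n(\hat P_{\mathbf x}-P)$.

Suppose $\hat P_{\mathbf x}\ne P$, and take a letter where this entry is positive. No arc leaves the set of letters reachable from it, so that set contains a letter with a negative entry. Along a simple path between the two letters, replace $x_i$ by $x_i^0$. This changes fewer than $|\mathcal X|$ coordinates, keeps $W^n(\mathbf y|\mathbf x)$ positive, and lowers $n\|\hat P_{\mathbf x}-P\|_1$ by $2$.

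Repeating this step produces $\mathbf x'\in\mathcal T_n(P)$ with $W^n(\mathbf y|\mathbf x')>0$ and
$$d:=d_H(\mathbf x,\mathbf x')\le|\mathcal X|\,n\|\hat P_{\mathbf x}-P\|_1.$$
The term of $\mathbf x$ in the lemma is then at most
$$W^n(\mathbf y|\mathbf x')\,g(\mathbf x')\,(n^\ell/w)^d\,e^{-\Lambda d/|\mathcal X|}=W^n(\mathbf y|\mathbf x')\,g(\mathbf x')\,n^{-d}.$$
Sum over $\mathbf x$, group the terms by $\mathbf x'$, and use (14). ∎

## Appendix C: Proof of Theorem 5

Since $W$ is symmetric, we may also regard it as a kernel from $Y$ to $X$. By Lagrange duality, $\delta(m,\mu)$ is the minimum of $D(V\|W|\pi)$ over kernels $V$ with $\mathbb EX=\mu$, where $Y\sim\pi$ has mean $m$. For uniform $P$, (11) gives
$$\Delta(Q)+D(Q_X\|P)=\log2-H(Q_Y)+D(Q_{X|YU}\|W|Q_{YU}).\tag{24}$$
As $E_\ell^{\mathrm{iid}}\le E_\ell$, it suffices to bound the first from below and the second from above.

*Lower bound.* For any $Q_Y$, let $U$ be the product of $Y$ and an independent sign with mean $m_B$. Then $I(Y;U)\le\iota(m_B)\le B$.

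Given any $Q_{X|YU}$, consider the products $X'=XU$ and $Y'=YU$, and let $\mu=\mathbb EX'$. We have $\mathbb EY'=m_B$, $X'Y'=XY$ and $H(X|Y,U)\le H(X'|Y')$. So (24) is at least $\delta(m_B,\mu)$. Also,
$$I(X;U)+D(Q_X\|P)=\log2-H(X|U)\ge\iota(\mu).$$
The convex functions $\delta(m_B,\cdot)$ and $\iota$ are minimized at $\gamma m_B$ and $0$, respectively. We may therefore restrict $\mu$ to $[0,\gamma m_B]$, which gives the right side of (8).

*A concavity property.* Fix $s\in[0,\gamma]$. We claim that the even, continuous function $m\mapsto\delta(m,sm)$ is nondecreasing and concave as a function of $m^2$. It vanishes for $s=\gamma$, so let $s<\gamma=\tanh\nu$. Then $\delta(m,sm)=\sup_\eta\{m\alpha(\eta)-\zeta(\eta)\}$, where
$$\alpha(\eta)=\frac12\log\frac{\cosh(\nu+\eta)}{\cosh(\nu-\eta)}-s\eta,\qquad\zeta(\eta)=\frac12\log\frac{\cosh(\nu+\eta)\cosh(\nu-\eta)}{\cosh^2\nu}.$$
The objective is concave in $\eta$. Put $\chi(\eta)=\sinh2\nu-s(\cosh2\nu+\cosh2\eta)$. Differentiation gives
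$$\alpha'(\eta)=\frac{\chi(\eta)}{\cosh2\nu+\cosh2\eta},\qquad\zeta'(\eta)=\frac{\sinh2\eta}{\cosh2\nu+\cosh2\eta}.$$

The function $\chi$ is positive at $0$ and nonincreasing for $\eta\ge0$. For $m\in(0,1]$, the maximizer is therefore the unique positive root of $m\chi(\eta)=\sinh2\eta$. This root increases with $m$. By the envelope theorem,
$$\frac{d\,\delta(m,sm)}{d(m^2)}=\frac{\alpha(\eta)}{2m}=\frac12\cdot\frac{\alpha(\eta)}{\eta}\cdot\frac{\eta}{\sinh2\eta}\cdot\chi(\eta).$$
Since $\alpha$ is concave on $[0,\infty)$ with $\alpha(0)=0$, all three factors are positive and nonincreasing while $\chi(\eta)>0$. This proves the claim.

*Upper bound.* Take $Q_Y$ uniform and any $U$ with $I(Y;U)\le B$. Let $m_U=\mathbb E[Y|U]$. Then $\mathbb Em_U=0$ and $\mathbb E\iota(m_U)\le\iota(m_B)$. The function $\iota(m)=\sum_{j\ge1}m^{2j}/(2j(2j-1))$ is increasing and convex in $m^2$, so $\mathbb Em_U^2\le m_B^2$.

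For each $u$, choose $Q_{X|Y,U=u}$ to attain $\delta(m_u,sm_u)$. Then $X$ is uniform. By (24), the claim and Jensen's inequality,
$$\Delta(Q)=\mathbb E\,\delta(m_U,sm_U)\le\delta(m_B,sm_B).$$
Mrs. Gerber's lemma [15] states that $\iota(sm)$ is a nondecreasing concave function of $\iota(m)$. Hence $I(X;U)=\mathbb E\iota(sm_U)\le\iota(sm_B)$. Minimizing over $s$ proves (8). ∎
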